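\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\N{{\mathbb N}}
\def\Ca{{\mathcal C}}
\def\M{{\mathcal M}}
\def\Zc{{\mathcal Z}}
\def\Wc{{\mathcal W}}
\def\1{{\bf 1}}
\def\La{\Lambda}
\def\eps{\varepsilon}
\def\End{{\rm End}}
\def\uEnd{\underline{\rm End}}
\def\Hom{{\rm Hom}}
\def\Irr{{\rm Irr}}
\def\FP{{\rm FPdim}}
\def\Tr{{\rm Tr}}
\def\coev{{\rm coev}}
\def\tev{\widetilde{\rm ev}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Frobenius--Perron algebras in spherical fusion categories}
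\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Schur product criterion is a system of inequalities for the fusion ring of a unitary
fusion category. We prove a version of it for every spherical fusion category over $\C$,
in which the regular module is replaced by a suitable module category of the same rank.
This module category comes from a connected separable algebra $B$ whose categorical
dimension is positive and is the smallest eigenvalue of its fusion matrix. We obtain
new obstructions to categorification, and a converse to Burnside's vanishing theorem:
a spherical fusion category is weakly integral if and only if every nontrivial connected
separable algebra in it has a singular fusion matrix.
\end{abstract}
\maketitle

A commutative fusion ring is said to have the Schur product property if
$$\sum_x \frac{\chi_1(x)\chi_2(x)\chi_3(x)}{\FP(x)}\ \geq\ 0$$
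for any three of its characters, where $x$ runs through the basis. For the representation
ring of a finite group these sums count, up to positive factors, the solutions of
$g_1g_2g_3=1$ in three conjugacy classes. Liu, Palcoux and Wu \cite{LPW} proved the
inequality for all unitary fusion categories, see also \cite{ENO2} and \cite{HLPW}.
It excludes a large proportion of the known fusion rings from unitary categorification.

It is a natural problem to find out what positivity remains without unitarity, see
\cite{BP}, Question 12.1. It cannot be reduced to the unitary case by Galois conjugation,
as there are categorifiable rings without any pseudo-unitary categorification \cite{Sp}.
The known proofs write the sum above as a squared norm. For a general spherical category
the same calculation only gives a pairing of two different vectors (\cite{ENO2}, Section 4),
and the category need not even have an indefinite Hermitian structure \cite{Ya}.
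With categorical dimensions in the denominators, the inequality already fails for the
Yang--Lee category.

We show that positivity does survive in every spherical fusion category $\Ca$, with
categorical dimensions in the denominators, provided one sums over the simple objects of the
right module category (Theorem \ref{main}). This module category has a distinguished
simple object. Its internal endomorphism algebra $B$ satisfies
$$B\ \geq\ d(B)\ >\ 0$$
as an operator on the fusion ring, where $d$ is the categorical dimension. We call $B$
a Frobenius--Perron algebra. For modular categories one can take $B=P\otimes P^*$, where
$P$ labels the Frobenius--Perron column of the $S$-matrix, see \cite{Ga}, \cite{ABCPT}.
Without a braiding, $B$ need not be of this form. The theorem applies to each Galois
conjugate separately. Hence it gives new restrictions even for unitary categories,
and it forces the existence of nontrivial algebras when the global dimension is irrational.
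We do not decide whether the displayed inequality, with Frobenius--Perron dimensions,
holds for categories which are not pseudo-unitary.

Our main input is Godfard's theorem that the braid representations of a braided fusion
category carry Hodge structures \cite{Go1}, \cite{Go2}. We also use the description of the
sums above via the Drinfeld center in \cite{ENO2}. Godfard's theorem polarizes each braid
representation separately, and a good part of our work consists of making these
polarizations compatible with each other.

The paper is arranged as follows. The first section fixes notation and relates
Lagrangian algebras to functions on the simple objects of a module category. In the second
section we construct inner products on the fusion spaces of a modular category for which the
associator is unitary on braid invariant vectors. In the last section we take the adjoint
of the canonical coalgebra in the center of $\Ca$. This is a new Lagrangian algebra, and we
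show that its module category has the stated properties. We then give the applications.

\section{Basic Definitions}

\subsection{Fusion rings and module categories}\label{rings}
We refer to \cite{EGNO} for tensor categories. Throughout, $\Ca$ is a spherical fusion
category over $\C$. The dimensions $d_x=d(x)$, $x\in\Irr(\Ca)$, are nonzero real numbers with
$|d_x|\leq \FP(x)$. We put $D=\sum_x d_x^2$. The category is {\it pseudo-unitary} if
$|d_x|=\FP(x)$ for all $x$, and {\it weakly integral} if $\sum_x\FP(x)^2\in\Z$.

The complexified fusion ring $K$ is a $C^*$-algebra, with the involution given by duality.
It has a faithful trace $\tau$ with $\tau(x)=\delta_{x,\1}$. A {\it character} is a
1-dimensional representation of $K$.

Module categories will be semisimple of finite rank. For such a category $\M$, let $K(\M)$
be the Hilbert space with orthonormal basis $\Irr(\M)$. The algebra $K$ acts on it by
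$xm=\sum_n N_{xm}^n n$. For $m\in\Irr(\M)$, the object
$$\uEnd(m)\ =\ \bigoplus_x N_{xm}^m\, x$$
is a connected separable algebra in $\Ca$, and every such algebra arises in this way.
We use the same letter for an object and its class in $K$. As
$\tau(y\,\uEnd(m))=(ym,m)$, the element $\uEnd(m)$ of $K$ is positive.

\begin{example}\label{modular}
Let $\Ca$ be modular. Its characters $\chi_j$ are labeled by $\Irr(\Ca)$, and
$\chi_j(x)/d_x=\chi_x(j)/d_j$ by the symmetry of the $S$-matrix. Let $P$ be the simple object with
$\chi_P=\FP$. Then $|\chi_x(j)|\leq\chi_P(j)$. Hence $B=P\otimes P^*$ satisfies
$$\chi(B)/d(B)\ \geq\ |\chi(x)|^2/d_x^2$$
for all $\chi$ and $x$. This is the property which we will generalize.
\end{example}

\subsection{The Drinfeld center}\label{center}
Let $\Zc$ be the center of $\Ca$. It is a modular category with
$\FP(\Zc)=\FP(\Ca)^2$. We suppress the forgetful functor, and we write $c_{Y,x}$ for the
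half-braiding of $Y\in\Zc$. Let $\La\ni\1$ be a set of representatives of the simple objects of $\Zc$.
We choose duals such that $Y^*\in\La$ for $Y\in\La$, and such that the pivotal isomorphism
$Y\to Y^{**}=Y$ is $\pm 1$. This is automatic if $Y=Y^*$, and is achieved by rescaling otherwise.

For $Y\in\Zc$ let $U_Y=\Hom_\Ca(\1,Y)$. If $u\in U_Y$, let $\ell_x u\in U_Y$ be the left partial
trace over $x$ of $c_{Y,x}(u\otimes 1_x):x\to x\otimes Y$. The operators $\ell_x$ commute with morphisms
in $\Zc$, and $\rho_Y(x)=\ell_{x^*}$ defines a representation of $K$. We need the following
result of Ostrik, see \cite{Os}, Theorem 2.13 and \cite{ENO2}, Section 3.
The $\rho_Y$ with $Y\in\La$ and $U_Y\neq 0$ form a complete set of inequivalent irreducible
representations of $K$, and
\begin{equation}\label{plancherel}
\tau\ =\ \sum_Y \frac{d_Y}{D}\ \Tr\,\rho_Y .
\end{equation}
In particular $d_Y>0$ for these $Y$. Observe that $\rho_\1=d$.

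Let $A$ be the image of $\1$ under the left adjoint of the forgetful functor. As an object of $\Ca$
it is $\bigoplus_x x\otimes x^*$, so $d(A)=D$ and $\FP(A)=\FP(\Ca)$. The unit
$\iota:\1\to A$ of the adjunction identifies $\Hom_\Zc(A,Y)$ with $U_Y$, and we use the
same letter for corresponding elements. The equations
$$\Delta\iota=\iota\otimes\iota,\qquad \eps\iota=1$$
define a coassociative and cocommutative coalgebra structure on $A$ in $\Zc$.
We have $\Hom_\Zc(A,\1)=\C\eps$. Let $\eta\in\Hom_\Zc(\1,A)$ be such that $\eps\eta=1$.
With $\Delta_n$ the iterated coproduct and $u_i\in U_{Y_i}$, we define
$$c(u_1,\dots,u_n)\ =\ (u_1\otimes\dots\otimes u_n)\Delta_n\eta\ \in\
\Hom_\Zc(\1,Y_1\otimes\dots\otimes Y_n).$$
Let $\tev_Y:Y\otimes Y^*\to\1$ be the evaluation with $\tev_Y\coev_Y=d_Y$. Then
$\langle u,u'\rangle=\tev_Y(u\iota\otimes u'\iota)$ is a perfect pairing between $U_Y$ and $U_{Y^*}$.
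Any element of $\Hom_\Zc(A,\1)$ takes the same value on $\iota$ and on $\eta$. Hence
\begin{equation}\label{twopoint}
c(u,u')\ =\ d_Y^{-1}\langle u,u'\rangle\,\coev_Y,\qquad u\in U_Y,\ u'\in U_{Y^*},\ Y\in\La .
\end{equation}

\subsection{Lagrangian algebras}\label{lagr}
A commutative separable algebra is called \'etale. A connected \'etale algebra $S$ in a
non-degenerate braided fusion category $\Wc$ satisfies $\FP(S)^2\leq\FP(\Wc)$, and it is
{\it Lagrangian} if equality holds. If there is a Lagrangian algebra, then $\Wc$ is the center of
a fusion category, and the Lagrangian algebras correspond to the indecomposable module
categories of the latter. See \cite{DMNO}, Corollary 3.32 and Section 4, in particular Proposition 4.8.
By \cite{ENO1}, Corollary 2.35, $\Wc$ therefore has only finitely many Lagrangian algebras up to isomorphism.

\begin{lemma}\label{etale}
Let $S$ be a connected commutative algebra in a braided fusion category. If the pairing
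$S\otimes S\to S\to\1$ is non-degenerate, then $S$ is \'etale.
\end{lemma}

$Proof.$ A nonzero ideal pairs nontrivially with $S$, so it contains the unit. Hence $S$ is
simple. Simple algebras in finite tensor categories are exact by \cite{CST}. In a fusion
category over $\C$, exact algebras are separable by \cite{DMNO}, Proposition 2.7.

\medskip
We recall the description of the Lagrangian algebra $A'\in\Zc$ belonging to a module category
$\M$, see \cite{DMNO} and \cite{Sh}. It has a natural action $\alpha_m:A'\otimes m\to m$ on
the objects of $\M$, with
\begin{equation}\label{action}
\alpha_{x\otimes m}\ =\ (1_x\otimes\alpha_m)(c_{A',x}\otimes 1_m).
\end{equation}
This action identifies $A'$, as an algebra in $\Ca$, with $\bigoplus_{m\in\Irr(\M)}\uEnd(m)$.
For $\M=\Ca$ one obtains the algebra $A^*$ dual to the coalgebra $A$, with $\alpha_\1=\iota^*$.

It follows that $E=\Hom_\Ca(\1,A')$ is the algebra of all functions on $\Irr(\M)$, where
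$f(m)=\alpha_m(f\otimes 1_m)$. Let $\mu_n$ be the iterated product of $A'$, and let
$\eps'\in\Hom_\Zc(A',\1)$ take the value 1 on the unit. We put $w(f)=\eps'f$ for $f\in E$.

\begin{proposition}\label{functions}
Assume that $d(A')\neq 0$.

(a) There are nonzero real numbers $d_m$, $m\in\Irr(\M)$, with $\sum_m d_m^2=D$ and
\begin{equation}\label{loop}
d_m\,(\ell_xf)(m)\ =\ \sum_n N_{xm}^n\, d_n\, f(n).
\end{equation}
Hence $f\mapsto\sum_m d_mf(m)\,m$ is an isomorphism of $K$-modules $E\to K(\M)$.

(b) We have $w(f)=D^{-1}\sum_m d_m^2f(m)$.

(c) If $u_i\in U_{Y_i}$ and $\varphi_i\in\Hom_\Zc(Y_i,A')$, the functions $f_i=\varphi_iu_i$ satisfy
$$w(f_1\cdots f_n)\ =\ \eps'\mu_n(\varphi_1\otimes\dots\otimes\varphi_n)\,c(u_1,\dots,u_n).$$
\end{proposition}

$Proof.$ We use a module trace, as in \cite{Sc}. One of the algebras $\uEnd(m)$ has nonzero
dimension. Realize $\M$ as the category of its right modules in $\Ca$, and take traces of
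module maps in $\Ca$. Let $d_n$ be the dimension of the object underlying $n$. It is real, and
it is nonzero for some $n$. The trace of an endomorphism of $x\otimes n$ equals the trace of
its partial trace over $x$. So $d_n=0$ would imply that all simple summands of all $x\otimes n$ have
dimension 0. As $\M$ is indecomposable, no $d_n$ vanishes. We rescale these numbers such that
$\sum d_n^2=D$.

A function $f$ acts on $x\otimes m$, by the scalar $f(n)$ on each summand $n$. By Eq \ref{action},
the partial trace of this map is $(\ell_xf)(m)$. Taking traces proves (a).

We have $E=\bigoplus_{Y\in\La}\Hom_\Zc(Y,A')\otimes U_Y$, so the character $d$ occurs exactly once in $E$.
Both functionals in (b) are $K$-module maps onto $d$ which take the value 1 on the constant
function 1. Hence they agree.

Finally, $f_1\cdots f_n=\mu_n(\varphi_1u_1\otimes\dots\otimes\varphi_nu_n)\Delta_n\iota$. After
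composing with $\eps'$ we can replace $\iota$ by $\eta$, which gives (c).

\section{Inner products on braid representations}

\subsection{Admissible inner products}
In this section we only use that $\Zc$ is modular. For $T,X,Y\in\La$ let
$H_{XY}^T=\Hom(T,X\otimes Y)$. Each bracketing $b$ of $X_1\otimes\dots\otimes X_n$ decomposes
$$V\ =\ \Hom(T,X_1\otimes\dots\otimes X_n)$$
into a direct sum of tensor products of such spaces. So inner products on the $H_{XY}^T$
give one inner product on $V$ for each $b$. The pure braid group acts on $V$. Let $V^0$ be the
subspace of invariant vectors, and let $V'$ be the span of all $\beta v-v$ with $\beta$ a pure braid.

\begin{definition}\label{admissible}
A system of inner products on the spaces $H_{XY}^T$ is {\it admissible} if

(a) the unit constraints have norm 1,

(b) the braidings $H_{XY}^T\to H_{YX}^T$ are unitary,

(c) for $n=3$ we have $V=V^0\oplus V'$, this sum is orthogonal for both bracketings,
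and the two inner products agree on $V^0$.
\end{definition}

\subsection{Hodge structures}
The representations $V$ are the monodromies of flat bundles on smooth proper moduli stacks of
twisted stable curves of genus 0. A bracketing defines a maximally degenerate curve, and the
decomposition above is the gluing isomorphism at this point. Associators are parallel
transports, and braids act by parallel transports composed with permutation isomorphisms.
Godfard proved that these bundles are semisimple \cite{Go2}. He also proved that they carry polarizable complex
variations of Hodge structure, with rational degrees, for which the gluing, vacuum and
permutation isomorphisms are isomorphisms of variations (\cite{Go1}, existence theorem,
case of braided functors). We use the following consequences.

\begin{theorem}\label{hodge} (Godfard)
There are invertible operators $J$ on the spaces $H_{XY}^T$ with the following properties.
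Here $J_b$ is the operator which they induce on $V$ for the bracketing $b$.

(a) $J$ commutes with the braidings, and $J=1$ if $X=\1$ or $Y=\1$.

(b) There are sesquilinear forms $Q$ on the spaces $\Hom(\1,X_1\otimes\dots\otimes X_n)$ which are
preserved by all braids, such that $Q(J_bv,v)>0$ for all $b$ and all $v\neq 0$.

(c) We have $V=V^0\oplus V'$. Each $J_b$ preserves both summands, and its restriction to $V^0$ does not
depend on $b$.
\end{theorem}

$Proof.$ Let $J$ act by $e^{\pi ip}$ in Hodge degree $p$. For $n=2$ the stack has a single
point, so (a) follows from the permutation and vacuum axioms. By the gluing axiom, $J_b$ acts by $e^{\pi ip}$ on
the Hodge decomposition at the point $b$.

The degrees in a fixed class modulo $\Z$ form a flat summand. After multiplying a polarization by a
constant on each such summand, we get a flat form with $Q(e^{\pi ip}v,v)>0$ at every point. Forms with this
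property are stable under sums and under permutation isomorphisms. Summing over all
permutations of the factors gives (b).

The decomposition in (c) follows from semisimplicity. By the theorem of the fixed part
(see \cite{De}, Section 1), the Hodge components of a flat section are flat. Apply this to $V$ and to its
dual, whose flat sections have the annihilator $V'$.

\medskip
The forms in (b) need not be compatible with the decompositions of $V$. We will find
compatible ones among the characters of a commutative ring.

\subsection{The ring of coinvariants}
Let $\overline\Zc$ be the complex conjugate category, and let $\Wc=\Zc\boxtimes\overline\Zc$.
Put $W_Y=Y\boxtimes\overline Y$ and $W=\bigoplus_{Y\in\La,\,Y\neq\1}W_Y$. The braid group coinvariants
$$S\ =\ \bigoplus_{n\geq 0}(W^{\otimes n})_{B_n}$$
form the free commutative algebra on $W$, an ind-object of $\Wc$. Hence $R=\Hom(\1,S)$ is a commutative
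$\C$-algebra of countable dimension, graded by $\N^{\La\setminus\{\1\}}$. It is the quotient of the sum
of the spaces $V\otimes\overline V$, with $T=\1$ and all $X_i\neq \1$, by the diagonal action of braids.
So the forms in Theorem \ref{hodge}(b) define a linear functional $Q$ on $R$.

Let $v\neq 0$ lie in $\Hom(\1,X\otimes Y)$ or in $\Hom(\1,(X\otimes Y)\otimes T)$, with
$X,Y,T\neq\1$. We write $[v]\in R$ for the class of $J_bv\otimes\overline v$, and we call a product of such
elements a {\it monomial}. By Theorem \ref{hodge}(a), a monomial is the class of
$J_bv\otimes\overline v$ for a nonzero vector $v=v_1\otimes\dots\otimes v_k$ and a suitable $b$. Therefore
\begin{equation}\label{pointed}
Q(a)>0\quad\hbox{for every monomial }a.
\end{equation}
Let $t=\prod_{Y\neq\1}[\coev_Y]$. Rescaling the summands $W_Y$ defines an action of a torus on $R$.

\begin{lemma}\label{characters}
Let $\xi:R\to\C$ be an algebra homomorphism with $\xi(t)\neq 0$. Then $\1\oplus W$ has a Lagrangian
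algebra structure, with the first summand as unit, such that $\xi$ is induced by the
resulting homomorphism $S\to\1\oplus W$. These $\xi$ form finitely many orbits under the torus.
\end{lemma}

$Proof.$ We view $\xi$ as a morphism $S\to\1$. The radical of the pairing $S\otimes S\to S\to\1$ is an ideal.
Let $S_\xi$ be the quotient. It has a non-degenerate pairing. It is connected, as the radical contains $\ker\xi\subset R$.

We first show that $S_\xi$ has finite length, by a familiar growth argument. Suppose that a simple
object $N$ occurs in it at least $n$ times. Choose $a_i:N\to S_\xi$ and $a_j':N^*\to S_\xi$, $1\leq i,j\leq n$,
such that $\mu_2(a_i\otimes a_j')\coev_N$ is $\delta_{ij}$ times the unit. For $\pi\in S_n$ and
$\beta\in\End(N^{\otimes n})$, the morphism
$$\mu_{2n}\,(a_1\otimes\dots\otimes a_n\otimes a'_{\pi(n)}\otimes\dots\otimes a'_{\pi(1)})\,
(\beta\otimes 1)\,\coev_{N^{\otimes n}}$$
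is a scalar $\lambda_\pi(\beta)$ times the unit. If $\beta$ is a braid, commutativity gives
$\mu_n(a_1\otimes\dots\otimes a_n)\beta=\mu_n(a_{\sigma(1)}\otimes\dots\otimes a_{\sigma(n)})$, with $\sigma$
its permutation. Contracting the nested pairs, we get $\lambda_\pi(\beta)=\delta_{\pi\sigma}$. Hence
$$n!\ \leq\ \dim\End(N^{\otimes n})\ \leq\ \FP(N)^{2n},$$
which bounds $n$.

By Lemma \ref{etale}, $S_\xi$ is \'etale. So $\FP(S_\xi)\leq\FP(\Wc)^{1/2}=\FP(\1\oplus W)$. On the other hand,
$\xi(t)\neq 0$ implies that each $W_Y\to S_\xi$ is nonzero. As the $W_Y$, $Y\in\La$, are simple and mutually
non-isomorphic, $\1\oplus W\to S_\xi$ is an isomorphism, and $S_\xi$ is Lagrangian.
An isomorphism between two such structures on $\1\oplus W$ is an element of the torus.
The last claim now follows from the finiteness statement in Section \ref{lagr}.

\begin{lemma}\label{positivecharacter}
There is a homomorphism $\xi:R\to\C$ which is positive on all monomials.
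\end{lemma}

$Proof.$ Assume there is none. Let $\xi$ be a homomorphism with $\xi(t)\neq 0$. We claim that $\xi$ kills a
homogeneous element $g_\xi$ which is a nonempty sum of monomials with positive coefficients.

This is clear if $\xi$ kills a monomial, so suppose it does not. If the phase of $\xi(a)$ depended only
on the degree of the monomial $a$, it would extend to a homomorphism $\Z^{\La\setminus\{\1\}}\to U(1)$. Then
a torus translate of $\xi$ would be positive on all monomials. So there are monomials $a,a'$ of equal degree
for which $z=\xi(a)/\xi(a')$ is not a positive real number. For large $k$, the convex hull of
$1,z,\dots,z^k$ contains 0, say $\sum_j r_jz^j=0$. We take $g_\xi=\sum_j r_j\,a^j(a')^{k-j}$.

Being homogeneous, $g_\xi$ is killed by the whole orbit of $\xi$. Let $g=t\prod_\xi g_\xi$, with one factor for each of the
finitely many orbits in Lemma \ref{characters}. Then every homomorphism $R\to\C$ kills $g$. As $R$ has
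countable dimension, its localizations have residue field $\C$ at all maximal ideals. Hence $R[g^{-1}]=0$,
and $g$ is nilpotent. But $Q(g^k)>0$ for all $k$ by Eq \ref{pointed}, a contradiction.

\subsection{Existence of admissible inner products}
We give $\Hom(X_1\otimes\dots\otimes X_n,T)$ the norm dual to the one on $V$.

\begin{proposition}\label{existence}
There is an admissible system of inner products such that $\|v^*\|=\|v\|$ for all $v\in H_{XY}^T$.
\end{proposition}

$Proof.$ Take $\xi$ as in Lemma \ref{positivecharacter}, and consider the algebra $\1\oplus W=\bigoplus_{Y\in\La}W_Y$
of Lemma \ref{characters}. The component $W_X\otimes W_Y\to W_T$ of its product is a sesquilinear form $q$
on $H_{XY}^T$. These forms induce a form $q$ on each $V$. It does not depend on the bracketing, by
associativity, and it is preserved by braids, by commutativity.

Define $h(v,v')=q(Jv,v')$ on $H_{XY}^T$. If $X$ or $Y$ is $\1$, the unit constraint has norm 1.
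Let $X,Y\neq\1$ and $v\neq 0$. If $T=\1$, then $h(v,v)=\xi([v])>0$. Otherwise we have
$$h(v,v)\,h(\coev_T,\coev_T)\ =\ \xi\big([(v\otimes 1)\coev_T]\big)\ >\ 0.$$
So $h$ is an inner product. The braidings preserve $q$ and $J$, hence they are unitary.
The inner product on $V$ for the bracketing $b$ is $q(J_b\,\cdot\,,\cdot\,)$. As $q$ is invariant, $V^0$ and $V'$ are
orthogonal for $q$. Condition (c) of Definition \ref{admissible} now follows from Theorem \ref{hodge}(c).

It remains to achieve the symmetry. Define a second system $h^\vee$ by $\|v\|_{h^\vee}=\|v^*\|_h$.
Duality preserves braidings and unit constraints and interchanges the two bracketings, and condition (c)
passes to dual spaces. So $h^\vee$ is admissible. We have $h^{\vee\vee}=h$, because $v^{**}=\pm v$.
Write $h^\vee=h(G\,\cdot\,,\cdot\,)$, and consider the geometric mean $h(G^{1/2}\cdot\,,\cdot\,)$.
The geometric mean of two inner products is symmetric in them. It commutes with isomorphisms, orthogonal sums,
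tensor products and duals. Hence the mean of $h$ and $h^\vee$ is admissible and is fixed by $\vee$.

\medskip
We fix such a system from now on. It follows that $\|v^*\|=\|v\|$ on every $V$, if we use mirror image
bracketings on the two sides. As $\coev_Y^*=\pm\tev_Y$ and $H^\1_{YY^*}$ is 1-dimensional, we also get
\begin{equation}\label{cupnorm}
\|\coev_Y\|^2\ =\ |d_Y|.
\end{equation}

\section{Positivity in module categories}

\subsection{Main result of section}

\begin{theorem}\label{main}
Let $\Ca$ be a spherical fusion category over $\C$. There is an indecomposable module category $\M$, with
dimensions $d_m$ as in Proposition \ref{functions}, and a simple object $m_0\in\M$ with $d_{m_0}>0$,
such that the following holds for $B=\uEnd(m_0)$.

(a) There is a vector $p\in K(\M)$ such that $y\mapsto yp$ is a bijection $K\to K(\M)$, and
\begin{equation}\label{schur}
\sum_{m\in\Irr(\M)}\frac{(y_1p,m)\cdots(y_np,m)}{d_m^{\,n-2}}\ \geq\ 0
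\end{equation}
for all $n\geq 1$ and all positive $y_1,\dots,y_n\in K$. If $K$ is commutative, we can take $p=m_0$.

(b) The number $d(B)=d_{m_0}^2$ is the smallest eigenvalue of $B\in K$. In particular, $B$ is invertible in $K$.

(c) For every character $\chi$ of $K$ and every $x\in\Irr(\Ca)$ we have
$\chi(B)/d(B)\geq|\chi(x)|^2/d_x^2$.
\end{theorem}

For $\M=\Ca$, $p=\1$ and $d=\FP$, Eq \ref{schur} is the criterion of \cite{LPW} in the form given in \cite{ENO2}.
For commutative $K$ and a general module category, the sums with $n=3$ and $y_i$ minimal idempotents are
positive multiples of structure constants of the Pasquier algebra, see \cite{PZ}.

\subsection{Outline of proof}
1. We show that the adjoint of the coproduct of $A$ is the product of a Lagrangian algebra $A'$. This
defines $\M$, and it turns the sums in Eq \ref{schur} into squared norms.

2. We obtain a cone of functions on $\Irr(\M)$ which is closed under multiplication. By the
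Perron--Frobenius theorem, all these functions take their maximum at one point $m_0$.

3. We compare $A'$ with $A^*$ by the Cauchy--Schwarz inequality for $n$ factors. Letting $n$ go to infinity
gives the bounds for $B$.

\subsection{The adjoint algebra}
Choose inner products on the spaces $\Hom_\Zc(Y,A)$, $Y\in\La$, with $\|\eta\|=1$. If $X$ is a bracketed tensor
product of copies of $A$ and of objects in $\La$, each $\Hom_\Zc(T,X)$ is then a Hilbert space. So morphisms $f$
between such objects have adjoints $f^\dagger$. By construction $(f\otimes g)^\dagger=f^\dagger\otimes g^\dagger$,
the braidings and unit constraints are unitary, and $\eps^\dagger=\eta$. The associator $a$ need not be unitary.

\begin{lemma}\label{adjoint}
The object $A$ with product $\Delta^\dagger$ and unit $\eta$ is a Lagrangian algebra $A'$, and $d(A')=D$.
\end{lemma}

$Proof.$ Commutativity and the unit axiom are the adjoints of cocommutativity and the counit axiom.
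The morphism $v=(\Delta\otimes 1)\Delta$ satisfies $av=(1\otimes\Delta)\Delta$, and it is fixed by the braid group $B_3$.
So its components in the spaces $\Hom(T,X_1\otimes X_2\otimes X_3)$ lie in $V^0$. By Definition \ref{admissible}(c)
we have $(av)^\dagger a=v^\dagger$, that is
$$\Delta^\dagger(1\otimes\Delta^\dagger)\,a\ =\ \Delta^\dagger(\Delta^\dagger\otimes 1).$$
Hence $A'$ is associative. It is connected. Its pairing $\eps\Delta^\dagger=(\Delta\eta)^\dagger$ is non-degenerate by
Eq \ref{twopoint}. So it is \'etale by Lemma \ref{etale}, and it is Lagrangian as $\FP(A)=\FP(\Ca)$.

\medskip
Let $\M$, $E$, $w$ and $d_m$ belong to $A'$ as in Section \ref{lagr}. For $u,v\in U_Y$, $Y\in\La$, we define the functions
$$f_{u,v}\ =\ v^\dagger u\ \in E,\qquad f_u=f_{u,u},$$
where $v^\dagger:Y\to A'$ is the adjoint of $v:A\to Y$. They identify $E$ with $\bigoplus_Y U_Y\otimes\overline{U_Y}$, and
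$\ell_xf_{u,v}=f_{\ell_xu,v}$. For every bracketing, the iterated product of $A'$ is the adjoint of the iterated
coproduct. Hence Proposition \ref{functions}(c) gives, for every bracketing,
\begin{equation}\label{gram}
w(f_{u_1,v_1}\cdots f_{u_n,v_n})\ =\ \big(c(u_1,\dots,u_n),\,c(v_1,\dots,v_n)\big).
\end{equation}
For $n=2$ this vanishes unless the two labels are dual to each other. If $u,v\in U_Y$ and $u',v'\in U_{Y^*}$,
Eq \ref{twopoint} and \ref{cupnorm} give
\begin{equation}\label{pairing}
w(f_{u,v}f_{u',v'})\ =\ d_Y^{-1}\,\langle u,u'\rangle\,\overline{\langle v,v'\rangle}.
\end{equation}

\subsection{The Perron--Frobenius object}
Let $E_+\subset E$ be the convex cone generated by all $f_u$. It is the direct sum of the cones of
positive semidefinite tensors in the $U_Y\otimes\overline{U_Y}$. The summand for $Y=\1$ consists of the non-negative
constants, and $w$ is the projection onto the constants.

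\begin{lemma}\label{PF}
The cone $E_+$ is closed under multiplication. There is an $m_0\in\Irr(\M)$ such that $f(m_0)>0$ and
$|f(m)|\leq f(m_0)$ for all nonzero $f\in E_+$ and all $m$.
\end{lemma}

$Proof.$ By Eq \ref{pairing}, a function $f$ lies in $E_+$ if and only if $w(fg)\geq 0$ for all $g\in E_+$. By Eq \ref{gram},
$w$ is non-negative on any product of three elements of $E_+$. This proves the first claim.

As $E_+$ spans $E$, it contains a function which separates the points of $\Irr(\M)$. Multiplication by this function preserves
the closed pointed cone $E_+$, so it has an eigenvector in $E_+$, see \cite{Bi}. The eigenvector is a multiple of the
characteristic function $\delta_{m_0}$ of a point. The factor is positive, since $w\geq 0$ on $E_+$.
Hence $\delta_{m_0}\in E_+$. For $f\in E_+$ we get $w(f\delta_{m_0})\geq 0$, that is $f(m_0)\geq 0$.

If $f\in E_+$ is nonzero, choose $g\in E_+$ with $w(fg)>0$. As $fg-w(fg)\in E_+$, we have $f(m_0)g(m_0)\geq w(fg)>0$.
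So $f(m_0)>0$. By compactness, there is a constant $C$ with $|f(m)|\leq Cf(m_0)$ for all $f\in E_+$ and all $m$.
Applying this to the powers of $f$ shows that we can take $C=1$.

\medskip
We choose the common sign of the $d_m$ such that $d_{m_0}>0$. By the lemma,
$$F_Y(u,v)\ =\ f_{u,v}(m_0)$$
is an inner product on $U_Y$.

\subsection{Comparison with the regular module}

\begin{lemma}\label{comparison}
For $u\in U_Y$, $u'\in U_{Y^*}$ and $x\in\Irr(\Ca)$ we have
$$|\langle\ell_xu,u'\rangle|^2\ \leq\ d_x^2\ F_Y(u,u)\ F_{Y^*}(u',u').$$
\end{lemma}

$Proof.$ We apply Proposition \ref{functions} to the algebra $A^*$ of the regular module, and we write $w_0$ for its
functional. The dual of $u':A\to Y^*$ is a morphism $(u')^*:Y\to A^*$. So $g=(u')^*u$ is a function on $\Irr(\Ca)$,
with $g(\1)=\iota^*g=\pm\langle u,u'\rangle$. By Eq \ref{loop} we get $g(x)=\pm\langle\ell_xu,u'\rangle/d_x$.

The product of $A^*$ is $\Delta^*$, and $w_0$ is given by $\eta^*$. Hence, with $n$ entries in each bracket,
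$$w_0(g^n)\ =\ c(u',\dots,u')^*\circ c(u,\dots,u).$$
Duality is isometric, and the norms of these vectors do not depend on the bracketing by Eq \ref{gram}. The Cauchy--Schwarz
inequality and Lemma \ref{PF} therefore give
$$|w_0(g^n)|^2\ \leq\ w(f_u^n)\,w(f_{u'}^n)\ \leq\ \big(F_Y(u,u)\,F_{Y^*}(u',u')\big)^n.$$
On the other hand, $\sum_n w_0(g^n)z^n=D^{-1}\sum_x d_x^2/(1-g(x)z)$ has a pole at every $1/g(x)$ with $g(x)\neq 0$,
because the weights $d_x^2$ are positive. So $\limsup|w_0(g^n)|^{1/n}=\max_x|g(x)|$, and the claim follows.

\subsection{Proof of Theorem \ref{main}}
For each $Y$ with $U_Y\neq 0$, choose an $F_Y$-orthonormal basis $(u_i)$ of $U_Y$ whose dual basis $(u_i')$ of $U_{Y^*}$ is
orthogonal for $F_{Y^*}$. This is the simultaneous diagonalization of two inner products. Put
$\gamma_i=F_{Y^*}(u_i',u_i')$, and let $\Gamma_Y$ be the operator with $\Gamma_Yu_i=\gamma_iu_i$.
Lemma \ref{comparison} for $x=\1$ shows that $\gamma_i\geq 1$. We have $\Gamma_\1=1$.

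By Eq \ref{pairing}, the functions $d_Yf_{u_i',u_j'}$ form the basis of $E$ which is dual to the basis $f_{u_i,u_j}$
for the form $w(fg)$. Expanding $\delta_{m_0}$, we obtain
\begin{equation}\label{delta}
\delta_{m_0}\ =\ d_{m_0}^2\sum_Y\frac{d_Y}{D}\sum_i\gamma_i\,f_{u_i}.
\end{equation}
We apply $\ell_x$ and evaluate at $m_0$. By Eq \ref{loop}, the left hand side gives $N_{xm_0}^{m_0}=\tau(x^*B)$. Hence
$$\tau(x^*B)\ =\ d_{m_0}^2\sum_Y\frac{d_Y}{D}\ \Tr\big(\rho_Y(x^*)\,\Gamma_Y\big)\qquad\hbox{for all }x.$$
Comparing with Eq \ref{plancherel}, we find $\rho_Y(B)=d_{m_0}^2\Gamma_Y$. For $Y=\1$ this says $d(B)=d_{m_0}^2$, and (b) follows.
If $\rho_Y=\chi$ is a character, then $\chi(B)/d(B)=\gamma_1$, and (c) is Lemma \ref{comparison}.

For (a), give each $U_Y$ an inner product for which $\rho_Y$ is a $*$-representation. Let $f\in E$ be the sum of the $f_{e}$,
where $e$ runs through orthonormal bases of all the $U_Y$. Then $y\mapsto yf$ is a bijection $K\to E$ which maps the positive
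elements onto $E_+$. Let $p=\sum_m d_mf(m)\,m$. By Proposition \ref{functions}, the sum in Eq \ref{schur} equals
$D\,w\big((y_1f)\cdots(y_nf)\big)$. This is non-negative by Eq \ref{gram}. If $K$ is commutative, all $U_Y$ have dimension at
most 1. By Eq \ref{delta} we can then scale the inner products such that $f=\delta_{m_0}/d_{m_0}$, which gives $p=m_0$.
This finishes the proof.

\subsection{Application to vanishing of characters}

\begin{corollary}\label{small}
If $\Ca$ is not pseudo-unitary, then $0<d(B)<1$. If $d=\FP$, then $B=\1$ and $\M\cong\Ca$.
\end{corollary}

$Proof.$ In the first case $\FP(x)>|d_x|$ for some $x$, so $\FP(B)>d(B)$ by Theorem \ref{main}(c). Hence $B-d(B)$ is positive and
nonzero, and $1-d(B)=\tau(B-d(B))>0$. In the second case $d(B)$ is both the largest and the smallest eigenvalue of $B$.
So $B$ is a scalar, and this scalar is $\tau(B)=1$.

\medskip
Burnside proved that every nonlinear irreducible character of a finite group has a zero. Burciu extended this to weakly
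integral fusion categories with commutative fusion ring: each non-invertible simple object has a singular fusion matrix, see
\cite{BP} and the references there. The converse of this statement is false, see Example \ref{E6}.
It becomes true if we replace simple objects by algebras.

\begin{theorem}\label{burnside}
A spherical fusion category over $\C$ is weakly integral if and only if every connected separable algebra
$B\not\cong\1$ in it has a singular fusion matrix.
\end{theorem}

$Proof.$ Assume that $\Ca$ is not weakly integral. If all conjugates $\Ca^\sigma$, $\sigma\in{\rm Aut}(\C)$, were pseudo-unitary,
we would have $\sigma(D)=\FP(\Ca)$ for all $\sigma$. The algebraic integer $\FP(\Ca)$ would then be rational. So some $\Ca^\sigma$ is not
pseudo-unitary. By Theorem \ref{main} and Corollary \ref{small}, it contains a connected separable algebra $B\not\cong\1$ which is invertible in $K$.
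Conjugating back gives an algebra in $\Ca$ with the same class.

The other direction is Burnside's argument. If $\Ca$ is weakly integral, it has a spherical structure with $d=\FP$, and the summands of
$\bigoplus x\otimes x^*$ have integer dimensions (\cite{ENO1}, Propositions 8.23, 8.24 and 8.27). So the coefficients $d_Y/D$ in Eq \ref{plancherel}
are rational, and hence they are constant on Galois orbits of representations of $K$. Let $B$ be a connected separable algebra which is invertible in $K$.
Its eigenvalues are positive. Their product over the representations in a Galois orbit is a positive integer, so their average is at least 1,
with equality only if they all equal 1. As $\tau(B)=1=\tau(\1)$, equality holds for every orbit. Hence $B=\1$.

\begin{example}\label{E6}
The even part of the $E_6$ subfactor has simple objects $\1,g,r$, with $g^2=\1$, $gr=r$ and $r^2=\1+g+2r$. It is not weakly integral,
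although $r$ is singular. Take the conjugate with $d_r=1-\sqrt3$, and write $B=\1+ig+jr$. The character with $\chi(g)=-1$ and $\chi(r)=0$
shows that $i=0$. The condition $0<d(B)<1$ then gives $j=1$. So Theorem \ref{main} recovers the algebra $\1\oplus r$ of index $2+\sqrt3$.
It is not of the form $x\otimes x^*$. Hence the passage from $\Ca$ to a module category cannot be avoided.
\end{example}

\subsection{Application to fusion rings}
A fusion ring has only finitely many based modules of a given rank, as the matrix entries are bounded by Frobenius--Perron dimensions.
So Theorem \ref{main}(b) and (c) give a finite test, which has to be passed for every Galois conjugate of $d$.
The next example shows that this test does not follow from the Schur product property.

\begin{example}
Consider the fusion ring with basis $1,x,y$ and
$$y^2=1+x,\qquad xy=2x+y,\qquad x^2=1+4x+2y.$$
The minimal polynomial $z^3-2z^2-2z+2$ of $y$ is irreducible. The three characters take approximately the following values on $(x,y)$:
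$$\FP:\ (5.156,\ 2.481),\qquad \chi_2:\ (-0.525,\ 0.689),\qquad \chi_3:\ (0.369,\ -1.170).$$
The Schur sums which involve $\FP$ are non-negative by orthogonality. The others are at least
$1-0.53^3/5.15-1.18^3/2.48>0$. So the ring has the Schur product property.

Assume it had a spherical categorification. After Galois conjugation we have $d=\chi_2$. On $K(\M)$, the element $y$ acts by a symmetric
$3\times 3$ matrix with non-negative integer entries. It has trace 2 and determinant $-2$, and the squares of its entries add up to 8.
If its diagonal is $(1,1,0)$, all off-diagonal entries equal 1, and the matrix is singular. So the diagonal is $(2,0,0)$, and the off-diagonal
entries form a path. The entry 2 must sit at an end of the path, as the matrix would be singular otherwise. This is the regular module.
Hence $B$ is one of $1$, $x^2$, $y^2$. The choices $1$ and $y^2$ violate Theorem \ref{main}(c) for $\chi=\FP$ and the object $x$.
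The choice $x^2$ violates (b), as $\chi_3(x^2)<d(x^2)$. So there is no spherical categorification, in agreement with the classification in \cite{Os}.
\end{example}

\begin{remark}
1. If $K$ is commutative and $d=\FP$, then Corollary \ref{small} turns Eq \ref{schur} into the usual Schur product inequality.
If no conjugate of $\Ca$ is pseudo-unitary, our inequalities involve $d$ and $\M$ in place of $\FP$ and $\Ca$.
They neither prove nor disprove the inequality with Frobenius--Perron dimensions which is asked for in \cite{BP}.

2. A fusion category need not have a pivotal structure \cite{NP}. In that case Theorem \ref{main} applies to its sphericalization, see \cite{EGNO}.

3. The forms $q$ in the proof of Proposition \ref{existence} are closely related to the conjecture in \cite{Go2} that braided fusion categories are Hermitian.
We have only needed their behavior on braid invariant vectors.
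\end{remark}

\end{document}
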